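\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\NC}{{NC}}
\DeclareMathOperator{\conv}{conv}

\title{A Lattice Identity for Noncrossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partition lattices satisfy no nontrivial lattice identity, and by a theorem of Pudl\'ak and T\r{u}ma every finite lattice is a sublattice of a finite partition lattice. We show that both statements fail for noncrossing partitions. We give an explicit identity which holds in the noncrossing partition lattice of every linearly ordered set, finite or infinite, and which fails in the partition lattice on eleven points. We deduce that the noncrossing partition lattices of all finite Coxeter groups, and of all well-generated complex reflection groups, share a nontrivial identity. We also embed each braid group, with its Birman--Ko--Lee order, as a sublattice of an infinite noncrossing partition lattice, so that our identity holds in all braid groups.

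The noncrossing bond posets of Farmer, Hallam, and Smyth behave in the opposite way. Those of trees satisfy no common nontrivial identity, and every finite lattice is an interval in the noncrossing bond poset of a connected graph.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introSec}

Let $\Pi_n$ be the lattice of partitions of $[n]=\{1,\dots,n\}$ and let $\NC_n$ be Kreweras's lattice of noncrossing partitions~\cite{kre}. Much of the theory of $\NC_n$ has grown out of the comparison between these two lattices. Both are graded, complemented, supersolvable, and shellable, and both have product formulas for their M\"obius functions. They have the same meet operation. Their joins differ, since a join in $\NC_n$ also merges blocks which cross.

One of the deepest properties of partition lattices is their universality. Whitman~\cite{whi} proved in 1946 that every lattice embeds in the partition lattice of some set. Sachs~\cite{sac} showed that an identity valid in every $\Pi_n$ is valid in all lattices. In 1980, Pudl\'ak and T\r{u}ma~\cite{pt} settled a long-standing problem by proving that every finite lattice is a sublattice of some $\Pi_n$.

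Other natural families of lattices have turned out to obey hidden laws. The classical example is J\'onsson's Arguesian identity~\cite{jon} for lattices of commuting equivalence relations. The work closest to ours is that of Santocanale and Wehrung~\cite{sw1,sw2}, who found nontrivial identities for the Tamari lattices and for the weak order on the symmetric groups. Those lattices are semidistributive, which already restricts their sublattices. The lattice $\NC_n$ is neither semidistributive nor modular for $n\ge4$. To our knowledge, no identity and no forbidden sublattice has been known for the family of all $\NC_n$.

Farmer, Hallam, and Smyth~\cite{fhs} extended the comparison between $\Pi_n$ and $\NC_n$ to graphs. Their noncrossing bond poset $\NC_G$ consists of the noncrossing partitions whose blocks induce connected subgraphs of $G$, so that $\NC_{K_n}=\NC_n$. They asked which properties of the classical lattices survive in this setting, and in particular which graphs give shellable posets.

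In this article we determine whether universality survives the noncrossing condition. Our main result is that it does not for complete graphs: all noncrossing partition lattices satisfy one explicit identity in twelve variables (see Theorem~\ref{mainThm}). The identity fails in $\Pi_{11}$ and in the subspace lattice of a $10$-dimensional vector space. Thus the noncrossing versions of the theorems of Whitman, Sachs, and Pudl\'ak--T\r{u}ma are all false (see Corollary~\ref{forbiddenCor}). The identity comes from planarity, and can be viewed as a lattice-theoretic form of the fact that $K_{2,3}$ is not outerplanar. A separate counting argument shows that the least length of a finite lattice which embeds in no $\NC_n$ is three (see Theorem~\ref{planeThm}).

Allowing infinite ground sets, and one interior point, extends the result to the main generalizations of $\NC_n$. A single nontrivial identity holds in the noncrossing partition lattices of all well-generated reflection groups (see Theorem~\ref{reflThm}). The braid group with its dual Garside order is a sublattice of an infinite noncrossing partition lattice, and so satisfies our identity for every number of strands (see Theorem~\ref{braidThm}). On the other hand, universality returns when the graph is allowed to vary. The lattices $\NC_T$ of trees satisfy no common nontrivial identity (see Theorem~\ref{treeThm}), and every finite lattice is an interval in some $\NC_G$ (see Theorem~\ref{intervalThm}).

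Section~\ref{structureSec} describes noncrossing joins and proves the planar lemma behind the identity. Section~\ref{identitySec} contains the identity and the forbidden sublattices. Reflection groups and braid groups are treated in Section~\ref{groupSec}, and graphs in Section~\ref{graphSec}. Section~\ref{openSec} lists questions which remain open.

\section{The Structure of Noncrossing Joins}\label{structureSec}

Let $X$ be a linearly ordered set, possibly infinite, which we picture on a circle. A partition of $X$ is \emph{noncrossing} if $a<b<c<d$, $a\sim c$, and $b\sim d$ imply $a\sim b$. This condition depends only on the cyclic order and is preserved by intersections of equivalence relations. So the noncrossing partitions form a complete lattice $\NC(X)$ in which the meet is common refinement.

\begin{definition}
A \emph{chord} is a set of one or two points of $X$, called its \emph{endpoints}. It is \emph{in} a partition if its endpoints lie in one block. Two chords \emph{touch} if they cross or share an endpoint. A \emph{trail} from $u$ to $v$ is a finite sequence of chords, each touching the next, such that $u$ is an endpoint of the first and $v$ is an endpoint of the last. A chord \emph{touches} a trail if it touches one of its chords.
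\end{definition}

For example, $13,24$ is a trail from $1$ to $4$. This reflects the fact that the join of $13/2/4$ and $1/24/3$ in $\NC_4$ is $1234$. In general, if two chords in a noncrossing partition touch, then all their endpoints lie in one block.

The two \emph{sides} of a chord $bd$ with $b<d$ are $\{x:b<x<d\}$ and $\{x:x<b\text{ or }x>d\}$.

\begin{lem}\label{sideLem}
If a chord with two endpoints does not touch a trail, then all endpoints of the trail lie on the same side of the chord.
\end{lem}
\begin{proof}
Each chord of the trail lies within one side, and chords on opposite sides do not touch.
\end{proof}

The following description of joins is standard. We include a proof which covers infinite sets.

\begin{lem}\label{joinLem}
Let $\pi_j\in\NC(X)$ be a nonempty family. Then $u\sim v$ in $\bigvee_j\pi_j$ if and only if there is a trail from $u$ to $v$ each of whose chords is in some $\pi_j$.
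\end{lem}
\begin{proof}
The existence of such a trail defines an equivalence relation $\sigma$. It lies above every $\pi_j$ and below every noncrossing upper bound of the $\pi_j$. We must check that $\sigma$ is noncrossing. Let $a<b<c<d$, and let $S$ and $S'$ be such trails from $a$ to $c$ and from $b$ to $d$. By Lemma~\ref{sideLem}, some chord of $S$ touches $bd$. This chord either has $b$ or $d$ as an endpoint, or has $b$ and $d$ on opposite sides. In both cases it touches $S'$, so $a\sim b$ in $\sigma$.
\end{proof}

Two trails with the same ends can avoid each other in the middle, as $12,23,34$ and $16,56,45$ do. With three trails, some route always stays in contact with two of them.

\begin{lem}\label{threeLem}
Let $S_1,S_2,S_3$ be trails from $u$ to $v$. Then there is a trail from $u$ to $v$, made of chords from $S_1,S_2,S_3$, in which every chord touches at least two of $S_1,S_2,S_3$.
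\end{lem}
\begin{proof}
We may replace $X$ by the finite set of endpoints involved. Call a chord of one of the three trails \emph{shared} if it touches at least two of them. Let $\sigma$ be the smallest noncrossing partition with every shared chord in it. By Lemma~\ref{joinLem}, it suffices to show that $u\sim v$ in $\sigma$.

Suppose not. Let $I$ be the maximal set of cyclically consecutive points which contains $v$ and is disjoint from the block of $u$. Since $\sigma$ is noncrossing, $I$ is a union of blocks. A chord within $I$ cannot touch a chord within $X\setminus I$. Hence each $S_i$ contains a chord $c_i$ with one endpoint in $I$ and one in $X\setminus I$. This chord is not shared, so it does not touch $S_j$ for $j\neq i$.

In particular, the endpoints of $c_1,c_2,c_3$ in $I$ are distinct. Renumber so that the endpoint of $c_2$ lies between the other two along $I$. Those two then lie on opposite sides of $c_2$. By Lemma~\ref{sideLem}, all of $S_1$ lies on one side of $c_2$ and all of $S_3$ lies on the other. This is impossible, since both contain $u$.
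\end{proof}

\section{The Identity and Forbidden Sublattices}\label{identitySec}

We refer to~\cite{fjn} for lattice terms and free lattices. We write identities as inequalities $p\le q$ between terms, meaning $p\wedge q=p$. An identity is \emph{nontrivial} if it fails in some lattice. Identities pass to sublattices, products, and homomorphic images. All embeddings in this article preserve both meets and joins.

\begin{definition}\label{termDef}
Take nine variables $x_{ij}$ with $i,j\in[3]$ and three variables $y_1,y_2,y_3$. Put
$$
t_i=x_{i1}\vee x_{i2}\vee x_{i3}\vee y_i,\qquad t_i'=\bigvee_{k\ne i}t_k,\qquad y=y_1\vee y_2\vee y_3 .
$$
Define $p=t_1\wedge t_2\wedge t_3$ and
$$
q=\bigvee_{i\in[3]}\ \bigvee_{a,b}\ \Big[(a\vee b\vee t_i)\wedge(a\vee b\vee t_i')\wedge(a\vee b\vee y)\Big],
$$
where $a$ and $b$ range independently over the nine variables $x_{kl}$.
\end{definition}

\begin{thm}\label{mainThm}
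For every linearly ordered set $X$, the identity $p\le q$ holds in $\NC(X)$.
\end{thm}
\begin{proof}
Assign noncrossing partitions to the variables, and suppose $u\sim v$ in $p$. By Lemma~\ref{joinLem}, for each $i$ there is a trail $S_i$ from $u$ to $v$ each of whose chords is in one of $x_{i1},x_{i2},x_{i3},y_i$. Take the trail given by Lemma~\ref{threeLem}, and add the one-point chords $\{u\}$ and $\{v\}$ at its beginning and end. Every chord of the resulting trail touches at least two of the $S_i$.

Call a chord of this trail \emph{marked} if it is in some $x_{kl}$. The first and last chords are marked, and every unmarked chord is in $y$. Let $c$ and $c'$ be successive marked chords, in $a$ and in $b$ respectively. It suffices to show that all endpoints of $c$ and $c'$ lie in one block of $q$.

The part of the trail from $c$ to $c'$ shows that these endpoints lie in one block of $a\vee b\vee y$. Each of $c,c'$ touches at least two of the three trails, so some $S_i$ is touched by both. Hence their endpoints lie in the block of $u$ in $a\vee b\vee t_i$. Each of $c,c'$ also touches a trail $S_k$ with $k\ne i$, where $k$ may differ for the two chords. Hence their endpoints lie in the block of $u$ in $a\vee b\vee t_i'$. They therefore lie in one block of the meet of these three partitions, which is a joinand of $q$.
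\end{proof}

Next we show that the identity is nontrivial. It even fails in modular lattices.

\begin{prop}\label{failProp}
The identity $p\le q$ fails in the following lattices.
\begin{enumerate}
\item[(a)] The lattice of subspaces of a $10$-dimensional vector space over any field.
\item[(b)] The partition lattice $\Pi_{11}$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), take a basis consisting of a vector $w$ and nine vectors $e_{ij}$. Put $g_i=w-e_{i1}-e_{i2}-e_{i3}$, and assign $x_{ij}=\langle e_{ij}\rangle$ and $y_i=\langle g_i\rangle$. Then $t_i=\langle w,e_{i1},e_{i2},e_{i3}\rangle$, so $p=\langle w\rangle$.

Let $\xi$ be a vector in one of the joinands of $q$. The first two meetands of this joinand are coordinate subspaces with intersection $\langle w\rangle+a+b$. The third shows that $\xi\in\lambda_1g_1+\lambda_2g_2+\lambda_3g_3+a+b$ for some scalars $\lambda_k$. For each $k$ there is an $l$ with $e_{kl}\notin a+b$. The $e_{kl}$-coordinate of $\xi$ is then both $0$ and $-\lambda_k$. Thus $\xi\in a+b$. It follows that $q$ lies in the span of the $e_{ij}$, which does not contain $w$.

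For (b), join two vertices $u,v$ by three internally disjoint paths with four edges each. This graph has $11$ vertices. Assign to $x_{i1},x_{i2},x_{i3},y_i$ the atoms of $\Pi_{11}$ given by the edges of the $i$th path. Then $u\sim v$ in $p$.

In the vector space with the vertices as a basis, let $V(\pi)$ be the span of all $r-s$ with $r\sim s$ in $\pi$. The map $V$ preserves order and joins. By induction on terms, $V(q)$ is contained in the value of $q$ at the subspaces $V(x_{ij})$ and $V(y_i)$. These subspaces form the configuration of part (a), with $w=v-u$. So $v-u\notin V(q)$, and $u\not\sim v$ in $q$.
\end{proof}

The free lattice on three generators contains the free lattice on countably many generators~\cite[Chapter I]{fjn}, so it satisfies no nontrivial identity. We obtain the following.

\begin{cor}\label{forbiddenCor}
None of the following embeds in any $\NC(X)$: the partition lattice $\Pi_m$ for $m\ge11$, the subspace lattice of a vector space of dimension at least $10$, and the free lattice on three generators. Nor is any of them a homomorphic image of a sublattice of a product of noncrossing partition lattices.
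\end{cor}

For finite ground sets, planarity gives a second obstruction through Euler's formula. Recall that the \emph{length} of a lattice is the largest number of steps in a chain.

\begin{thm}\label{planeThm}
Every finite lattice of length at most $2$ embeds in some $\NC_n$. The lattice of flats of a finite projective plane of order $s\ge7$, which has length $3$, embeds in no $\NC_n$.
\end{thm}
\begin{proof}
Let $n$ be an odd prime. For each $c\in\mathbb Z/n$, the orbits of the reflection $a\mapsto c-a$ form a noncrossing partition. Any two of these $n$ partitions have meet $\hat0$. They have join $\hat1$ because two distinct reflections generate a transitive group. Taking $n$ large proves the first statement.

Now suppose that the lattice $L$ of a plane of order $s$ embeds in $\NC_n$. Every interval of $\NC_n$ is a product of noncrossing partition lattices~\cite[Lecture 9]{ns}. Apply this to the interval between the images of $\hat0$ and $\hat1$, and project to a nontrivial factor. We get a homomorphism $\varphi:L\to\NC_m$ which preserves $\hat0$ and $\hat1$, with $m\ge2$. Let $\rho(\pi)$ be $m$ minus the number of blocks of $\pi$. Let $\alpha$ and $\beta$ be the averages of $\rho\circ\varphi$ over the points and over the lines of the plane, and put
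$$
\gamma=\frac{ms^2}{2(s^2+s+1)}.
$$

Fix $w\in[m]$. The elements $x\in L$ such that $\{w\}$ is a block of $\varphi(x)$ form a proper ideal. This ideal contains at most $s+1$ of the $s^2+s+1$ points of the plane. Also, $\rho(\pi)$ is at least half the number of elements in nonsingleton blocks of $\pi$. Summing over $w$ gives $\alpha\ge\gamma$. Since $\NC_m$ is self-dual, the same argument for the dual plane gives $m-1-\beta\ge\gamma$.

Let $a,b$ be distinct points on a line $\ell$. Consider a block of $\varphi(\ell)$ of size $k\ge2$, and let $r$ be the number of blocks of $\varphi(a)$ inside it plus the number of blocks of $\varphi(b)$ inside it. Form a bipartite graph on these $r$ blocks, in which each of the $k$ elements is an edge joining the two blocks that contain it. This graph is simple because $\varphi(a)\wedge\varphi(b)=\hat0$, and so $r\ge3$. It is planar, since we can draw $\varphi(a)$ inside the circle and $\varphi(b)$ outside. Hence $k\le2r-4$, which gives $2k-r\le\frac32(k-1)$. Summing over the blocks of $\varphi(\ell)$, we get
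$$
\rho(\varphi(a))+\rho(\varphi(b))\le\tfrac32\rho(\varphi(\ell)).
$$
Averaging over all pairs $a,b$ gives $\beta\ge\frac43\alpha$. Therefore $m-1\ge\frac73\gamma$, and so $7s^2<6(s^2+s+1)$. This is false for $s\ge7$.
\end{proof}

\section{Reflection Groups and Braid Groups}\label{groupSec}

\subsection{Well-Generated Reflection Groups}

Every well-generated finite complex reflection group $W$, and in particular every finite Coxeter group, has a noncrossing partition lattice $\NC(W)$. Its length is the rank of $W$, and it is the product of the lattices of the irreducible factors of $W$ (see~\cite{bes}). The exceptional irreducible groups have rank at most $8$. For the infinite families we use the following models from Bessis and Corran~\cite{bc}, where $d\ge2$.

The symmetric group gives $\NC_n$. The group $G(d,1,n)$ gives the sublattice of $\NC_{dn}$ consisting of the partitions which are \emph{invariant}, meaning fixed by the rotation of order $d$. For $G(d,d,n+1)$, take the vertices of a regular $dn$-gon together with its center $0$. The lattice, which we call $D$, consists of the partitions $\pi$ of this set whose blocks have disjoint convex hulls and for which the partition $f(\pi)\in\NC_{dn}$ obtained by deleting $0$ is invariant. Meets in $D$ are common refinements. The case $d=2$ is Coxeter type $D$, found independently by Athanasiadis and Reiner~\cite{ar}.

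The map $f$ preserves meets, and a chain on which $f$ is constant has at most two elements. It does not preserve joins, but the next lemma controls the failure.

\begin{lem}\label{hubLem}
For any $\pi_0,\pi_1,\dots,\pi_4\in D$ there is an index $h\in\{1,2,3,4\}$ such that
$$
f(\pi_0\vee\dots\vee\pi_4)=\bigvee_{j\ne h}f(\pi_j\vee\pi_h).
$$
\end{lem}
\begin{proof}
Once $h$ is chosen, let $\sigma$ denote the right side. It is invariant and lies below the left side. So it suffices to find an upper bound $\pi\in D$ of the $\pi_j$ with $f(\pi)=\sigma$.

The \emph{central block} of an element of $D$ is the one containing $0$. Call the element \emph{attached} if this block is not $\{0\}$. Every invariant noncrossing partition lifts to $D$: put $0$ in the block whose hull contains it, or in its own block if there is none. If no $\pi_j$ is attached, this lift of $\sigma$ works for any $h$. The same argument shows that $f$ preserves the join of two unattached elements.

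Otherwise we choose a vertex $b$, the index $h$, and a family $\mathcal F$ of invariant partitions with join $\sigma$. Write $R$ for the segment from $0$ to $b$, and $B$ for the block of $\sigma$ containing $b$. Our choices will have the following properties.
\begin{enumerate}
\item[(i)] The central block of each $\pi_j$ lies in $B\cup\{0\}$.
\item[(ii)] Each block of a member of $\mathcal F$ whose hull meets $R$ lies in $B$.
\end{enumerate}

Suppose first that some $\pi_h$ with $h\ge1$ is attached. Take $b$ in its central block, and let $\mathcal F$ consist of the $f(\pi_j\vee\pi_h)$. The hull of the central block of $\pi_j\vee\pi_h$ contains $R$, and (i) and (ii) follow.

Suppose instead that only $\pi_0$ is attached, and take $b$ in its central block. Among all blocks of $f(\pi_1),\dots,f(\pi_4)$, choose one whose hull contains a point $z$ of $R$ as near to $0$ as possible. Let $h$ be the index of its partition. Let $\mathcal F$ consist of $f(\pi_0\vee\pi_h)$ and $f(\pi_1),\dots,f(\pi_4)$. Its join is $\sigma$ because $\pi_1,\dots,\pi_4$ are unattached. Property (i) is clear, and (ii) holds for $f(\pi_0\vee\pi_h)$ as before. The chosen block lies in the central block of $\pi_0\vee\pi_h$, so $\conv(B)$ contains the segment from $z$ to $b$. By the choice of $z$, this gives (ii) for the other members of $\mathcal F$.

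Now let $B'\ne B$ be a block of $\sigma$. We claim that $\conv(B')$ misses $R$. Let $K$ be the union of the hulls of those blocks of members of $\mathcal F$ which lie in $B'$. Then $K$ contains $B'$, is connected by Lemma~\ref{joinLem}, and misses $R$ by (ii). If $0\in\conv(B')$, then $B'$ and $K$ are fixed by the rotation. So $K$ misses all $d$ rotated copies of $R$ and lies in one of the sectors between them, which is impossible for a set fixed by the rotation. Thus $0\notin\conv(B')$. If $\conv(B')$ met $R$, then its whole intersection with the line through $R$ would lie in $R$. The connected set $K$ would miss this line and so lie on one side of it. So would $\conv(B')$, a contradiction. This proves the claim.

Some side of $\conv(B')$ spans a line with $B'$ weakly on one side and $B$ strictly on the other. (If $B'$ is a single vertex, use the tangent to the circle.) By the claim, $R$ misses this line, so $0$ lies strictly on the same side as $B$. Hence $\conv(B\cup\{0\})$ misses $\conv(B')$. Adding $0$ to $B$ therefore gives an element $\pi\in D$ with $f(\pi)=\sigma$, and it is an upper bound by (i).
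\end{proof}

The lemma will show that a variant of our identity holds in $D$ up to one cover relation. To remove this error, and to handle the exceptional groups, we use one of Huhn's higher distributive laws~\cite{huh}.

\begin{thm}\label{reflThm}
There is a lattice identity which holds in $\NC(W)$ for every well-generated finite complex reflection group $W$ and which fails in some finite lattice.
\end{thm}
\begin{proof}
Take variables $x_{ij}$ and $y_i$ with $i\in[3]$ and $j\in[4]$. For $h=(h_1,h_2,h_3)\in[4]^3$, let $q_h$ be obtained from $q$ by the following substitution. For each $i$, replace $y_i$ by $y_i\vee x_{ih_i}$, and replace $x_{i1},x_{i2},x_{i3}$ by the three terms $x_{ij}\vee x_{ih_i}$ with $j\ne h_i$. For every $h$, the same substitution turns $p$ into
$$
P=\bigwedge_{i\in[3]}(x_{i1}\vee x_{i2}\vee x_{i3}\vee x_{i4}\vee y_i).
$$
Put $Q=P\wedge\bigvee_hq_h$.

We claim that for irreducible $W$, the interval $[Q,P]$ has length at most $8$ under every assignment in $\NC(W)$. This is clear for the exceptional groups. In a sublattice of some $\NC_n$ we have $Q=P$ by Theorem~\ref{mainThm}. In $D$, choose $h_i$ by applying Lemma~\ref{hubLem} to $y_i,x_{i1},\dots,x_{i4}$. Let $\mathbf a$ be the list of images under $f$ of the twelve substituted terms. Then
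$$
f(P)=p(\mathbf a)\le q(\mathbf a)\le f(q_h).
$$
Here the equality comes from the lemma and the first inequality from Theorem~\ref{mainThm}. The second follows by induction on terms, as $f$ preserves meets and order. Thus $f(Q)=f(P)$, so $[Q,P]$ has length at most $1$.

Take new variables $s_0,\dots,s_9$ and put $w_k=Q\vee(s_k\wedge P)$, which lies in $[Q,P]$. Our identity is
\begin{equation}\label{huhnEq}
w_0\wedge\bigvee_{k\in[9]}w_k\ \le\ \bigvee_{l\in[9]}\Big(w_0\wedge\bigvee_{k\in[9]\setminus\{l\}}w_k\Big).
\end{equation}
If $[Q,P]$ has length at most $8$, then one of the nine steps in $Q\le w_1\le w_1\vee w_2\le\cdots$ is an equality. So some $w_l$ can be omitted from the join on the left, and \eqref{huhnEq} holds. It therefore holds for irreducible $W$, and by taking products for all $W$.

To see that it can fail, let $F$ be a finite field and give $F^{13}$ a basis consisting of $w$ and twelve vectors $e_{ij}$. Assign $x_{ij}=\langle e_{ij}\rangle$ and $y_i=\langle g_i\rangle$, where $g_i=w-\sum_je_{ij}$. Then $P=\langle w\rangle$. Consider a joinand of $q_h$, with $a,b$ denoting its two substituted terms. A vector $\xi$ in it lies in $\langle w\rangle+a+b$, and is congruent to some $\sum_k\lambda_kg_k$ modulo $a+b+\langle e_{1h_1},e_{2h_2},e_{3h_3}\rangle$. For each $k$ there is an $l\neq h_k$ with $e_{kl}\notin a+b$, and the $e_{kl}$-coordinate shows that $\lambda_k=0$. So every $q_h$ lies in the span of the $e_{ij}$, and $Q=0$.

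Now tensor all these subspaces with $F^9$. This preserves sums and intersections, so $Q=0$ and $P\cong F^9$. Let $s_1,\dots,s_9$ be the lines through a basis of $P$, and let $s_0$ be the line through the sum of that basis. The left side of \eqref{huhnEq} is $s_0$ and the right side is $0$.
\end{proof}

\subsection{Braid Groups}

Let $n\ge2$ and let $z_1,\dots,z_n$ be the $n$th roots of unity in counterclockwise order. We view the braid group $B_n$ as the group of isotopy classes of homeomorphisms of $\Sigma=\mathbb C\setminus\{z_1,\dots,z_n\}$ supported in the disk of radius $2$, under composition. For $a\in\NC_n$, let $\delta_a$ be the braid which moves the points of each block one step counterclockwise around its convex hull. Put $\delta=\delta_{\hat1}$. Write $g\le h$ if $g^{-1}h$ is a product of braids $\delta_a$.

We use the following facts about this \emph{Birman--Ko--Lee order} (see~\cite{bkl,bra,dmw}). It makes $B_n$ a lattice, graded by exponent sum, on which left multiplication acts by automorphisms. The map $a\mapsto\delta_a$ is an isomorphism from $\NC_n$ onto $[1,\delta]$. The elements covering $g$ lie in $[g,g\delta]$, and the elements covered by $g$ lie in $[g\delta^{-1},g]$.

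\begin{lem}\label{localLem}
Let $\Phi$ be a map from $B_n$ to a lattice. If $\Phi$ is an embedding on every interval $[g,g\delta]$, then it is an embedding.
\end{lem}
\begin{proof}
The map $\Phi$ is strictly increasing on cover relations, and hence strictly increasing. We prove that $\Phi(x\vee y)=\Phi(x)\vee\Phi(y)$ whenever $x,y\ge g$, by induction on the difference of the ranks of $x\vee y$ and $g$. This is clear if $x$ or $y$ equals $g$. Otherwise choose $x'\le x$ and $y'\le y$ covering $g$, and put $w=x'\vee y'$. These three elements lie in $[g,g\delta]$, so $\Phi(w)\le\Phi(x)\vee\Phi(y)$. Apply the inductive hypothesis to $x\vee w,y\ge y'$ and then to $x,w\ge x'$. This gives
$$
\Phi(x\vee y)=\Phi(x\vee w)\vee\Phi(y)=\Phi(x)\vee\Phi(w)\vee\Phi(y)=\Phi(x)\vee\Phi(y).
$$
The proof for meets is dual. Finally, if $\Phi(x)=\Phi(y)$, then both equal $\Phi(x\vee y)$, and so $x=x\vee y=y$.
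\end{proof}

We construct $\Phi$ from Nielsen's action on the circle at infinity, which is also the source of Thurston's orderings of $B_n$ (see~\cite{shw}). Related lattices of subsurfaces are studied by Reading~\cite{rea}.

\begin{thm}\label{braidThm}
The lattice $B_n$ embeds in $\NC(X)$ for a countable set $X$. In particular, it satisfies the identity $p\le q$ for every $n$.
\end{thm}
\begin{proof}
Give $\Sigma$ its complete hyperbolic metric, and cut it along the $n$ radial rays from the $z_k$ to infinity. The result is an ideal $2n$-gon with vertices $z_1,\infty_1,\dots,z_n,\infty_n$, where $\infty_k$ is the end of the sector between rays $k$ and $k+1$. The universal cover is tiled by copies of this polygon, and the adjacency graph of the tiles is a tree. Let $X$ be the set of ideal vertices lying over the $z_k$. It is cyclically ordered, and we cut the circle anywhere to get a linear order.

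Fix a base point of modulus $3$ halfway between two rays, and a lift of it. Lifting braids so that they fix this lift gives an action of $B_n$ on $X$ preserving the cyclic order. So $B_n$ acts on $\NC(X)$ by automorphisms.

The \emph{height} of a tile is the signed number of rays crossed on the way to it from the base point, with counterclockwise crossings counted positively. The tile across the side $z_k\infty_k$ of a given tile has height one less. Let $A$ be the union of the tiles of negative height. Around a point of $X$ the heights run monotonically through $\mathbb Z$, so that point is an ideal vertex of exactly one component of $A$. The components thus define a partition $\pi$ of $X$. It is noncrossing because they are disjoint and convex. Put $\Phi(g)=g\pi$. By Lemma~\ref{localLem} and equivariance, it suffices to show that $a\mapsto\delta_a\pi$ is an embedding of $\NC_n$.

The partition $\delta_a\pi$ is constructed in the same way from the images of the rays under $\delta_a$. Let $a(k)$ be the counterclockwise successor of $k$ in its block. After an isotopy avoiding the base point, the image of ray $k$ is an arc inside the polygon from $z_{a(k)}$ to $\infty_k$. These arcs cut out one region for each block $C$ of $a$, namely the region containing the sides $z_k\infty_k$ with $k\in C$. The new height is one less than the old height on these regions and equals the old height elsewhere. Indeed, the function so described vanishes at the base point, does not jump across the old rays, and has the required jump across each new arc. Therefore the new set $A$ is obtained by adding these regions in every tile of height $0$.

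Form a bipartite graph whose vertices are the components of $A$ and the tiles of height $0$, with an edge for each common side. It is a forest, and the $n$ edges at each tile are labeled by $[n]$. By the previous paragraph, two components of $A$ are merged in $\delta_a\pi$ exactly when they are joined by a path which enters and leaves each of its tiles along labels in one block of $a$. Paths in a forest are unique. So $a\mapsto\delta_a\pi$ preserves meets, and it is injective since $\delta_a\pi$ restricts to $a$ on the vertices $z_1,\dots,z_n$ of a tile of height $0$.

The same description shows that $\sigma\in\NC(X)$ lies above $\delta_a\pi$ exactly when $\sigma\ge\pi$ and the restriction of $\sigma$ to each tile of height $0$ lies above $a$. These restrictions are noncrossing, so they lie above $a$ and $a'$ exactly when they lie above $a\vee a'$. Thus the map also preserves joins.
\end{proof}

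\section{Families of Graphs}\label{graphSec}

Let $G$ be a graph on a finite linearly ordered set. As in~\cite{fhs}, we identify an element of $\NC_G$ with the set of edges of $G$ lying within its blocks. Theorem~\ref{mainThm} concerns complete graphs. In this section we show that nothing like it holds for trees or for general graphs.

\subsection{Trees}

Let $T$ be a tree, and write $J(e,f)$ for the path in $T$ whose end edges are $e$ and $f$. By~\cite[Proposition 2.1]{fhs}, a set of edges belongs to $\NC_T$ exactly when it contains $J(e,f)$ for each pair of its edges $e,f$ which cross. So $\NC_T$ is a lattice in which the meet is intersection. Farmer, Hallam, and Smyth call $T$ \emph{upper crossing closed} if its edges can be ordered so that, whenever $e$ and $f$ cross, some edge of $J(e,f)$ precedes both. This is the hypothesis of their noncrossing broken circuit theorem.

Our construction is a noncrossing version of the familiar passage from lattice terms to series-parallel graphs (see, for example,~\cite{hai}).

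\begin{thm}\label{treeThm}
An identity which holds in $\NC_T$ for every upper crossing closed tree $T$ holds in all lattices.
\end{thm}
\begin{proof}
For each term $t$ we construct a tree $T$ whose first and last vertices are joined by an edge, called the \emph{root}. We also construct a map $\nu$ from its edges to the free lattice. For $s$ in the free lattice, put $H_s=\{e:\nu(e)\le s\}$. We will arrange the following.
\begin{enumerate}
\item[(a)] The root has label $t$, and every edge at the first or last vertex has label at least $t$.
\item[(b)] If $e$ and $f$ cross, then $\nu(g)\le\nu(e)\vee\nu(f)$ for every edge $g$ of $J(e,f)$. Consequently every $H_s$ lies in $\NC_T$.
\item[(c)] The root belongs to the value of $t$ under the assignment $x\mapsto H_x$.
\item[(d)] $T$ is upper crossing closed for an order in which the root comes first.
\end{enumerate}
This will suffice. The map $s\mapsto H_s$ preserves meets and order, so the value of any term $s$ under the assignment in (c) is contained in $H_s$. If $t\le s$ holds in $\NC_T$, then the root lies in $H_s$. This means that $t\le s$ in the free lattice.

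For a variable, take a single edge. Now suppose that we have trees $T_1,T_2$ for terms $t_1,t_2$. Let $T_i$ have first vertex $a_i$, last vertex $b_i$, and remaining vertices $I_i$.

For $t=t_1\wedge t_2$, identify $a_1$ with $a_2$ and $b_1$ with $b_2$, calling the resulting vertices $a$ and $b$. Merge the two roots into one edge labeled $t$, and order the vertices by
$$
a<I_1<I_2<b.
$$
The root crosses nothing and its label has only decreased, so (b) persists for the old crossings. A new crossing involves an edge $e$ of $T_1$ at $b$ and an edge $f$ of $T_2$ at $a$. Then $J(e,f)$ consists of $e$, $f$, and the root, so (b) follows from (a).

For $t=t_1\vee t_2$, take the disjoint union of the two trees with two new vertices $a,b$, ordered by
$$
a<a_1<I_1<a_2<b_1<I_2<b_2<b.
$$
Add edges $aa_1$, $b_2b$, and $ab$, all labeled $t$. These cross nothing. A new crossing involves an edge $e$ of $T_1$ at $b_1$ and an edge $f$ of $T_2$ at $a_2$, so that $\nu(e)\vee\nu(f)\ge t$. The other edges of $J(e,f)$ are among $a_1b_1$, $aa_1$, $ab$, $b_2b$, and $a_2b_2$. All of these have label at most $t$, which proves (b).

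In both constructions (a) is clear. Also $\NC_{T_i}$ is a lower interval of $\NC_T$, and each set $H_x$ for $T_i$ is contained in the corresponding set for $T$. So the root of $T_i$ belongs to the value of $t_i$ in $\NC_T$. This proves (c) for the meet. It also proves (c) for the join, because $a_1b_1$ crosses $a_2b_2$ and the path between them contains $ab$. Finally, $J(e,f)$ contains the root of $T$ for every new crossing. So we obtain (d) by listing the root first and keeping the orders on $T_1$ and $T_2$.
\end{proof}

In particular, there is a tree $T$ such that $\NC_T$, although it is a subposet of a noncrossing partition lattice, is not isomorphic to a sublattice of any.

\subsection{Connected Graphs}

For general graphs, the analogue of the Pudl\'ak--T\r{u}ma theorem holds with intervals in place of sublattices.

\begin{thm}\label{intervalThm}
For every finite lattice $L$ there are a connected graph $G$ and an element $H\in\NC_G$ such that $[H,\hat1]\cong L$.
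\end{thm}
\begin{proof}
Put $M=L\setminus\{\hat1\}$. A \emph{rule} for $m\in M$ is a pair $m',m''\in M\setminus\{m\}$, possibly equal, with $m'\wedge m''\le m$. Call $S\subseteq M$ \emph{admissible} if it contains at least one member of every rule for every $m\in S$. This says exactly that $L\setminus S$ is a filter, that is, an interval $[x,\hat1]$. So the admissible sets, ordered by inclusion, form a lattice isomorphic to $L$.

For each $m\in M$, say with $k$ rules, create a \emph{run} of new consecutive vertices
$$
a_0<a_1<\dots<a_{k+1}<v_m<b_{k+1}<\dots<b_1<b_0 .
$$
Place the runs one after another, with one extra vertex at the beginning and one after each run. Let $O$ be the set of extra vertices, join them by a path, and fix $o\in O$. For the run of $m$, add all edges $a_jb_j$ and the edges $a_0v_m$, $ov_m$, and $oa_{k+1}$. For $1\le j\le k$, join $a_j$ to $v_{m'}$ and $v_{m''}$, where $m',m''$ is the $j$th rule for $m$. The resulting graph $G$ is connected. Let $H$ be the noncrossing bond whose blocks are $O$, the pairs $\{a_j,b_j\}$, and the singletons $\{v_m\}$.

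Consider an element of $[H,\hat1]$. A block not containing $O$ cannot meet two runs, since it would cross $O$. The only edge within a run which joins two blocks of $H$ is $a_0v_m$, and the set $\{a_0,v_m,b_0\}$ crosses $\{a_{k+1},b_{k+1}\}$. So every block other than the block $C\supseteq O$ is a block of $H$.

Suppose $C$ meets the run of $m$. To avoid a crossing, it must contain $\{a_0,b_0\}$. The only neighbor of this pair is $v_m$, so $v_m\in C$. To avoid a crossing, $C$ must then contain the whole run. Thus $C$ is the union of $O$ and the runs indexed by some $S\subseteq M$.

Conversely, every $S\subseteq M$ gives a noncrossing partition in this way. The only neighbors of the pair belonging to a rule $m',m''$ are $v_{m'}$ and $v_{m''}$. All other vertices of $C$ are connected to $O$ within $C$. So $C$ induces a connected subgraph exactly when $S$ is admissible.
\end{proof}

Taking $L$ to be the face poset of a simplicial complex, with a top element added, gives the following. It shows that intervals of $\NC_G$ can be as far from shellable as any complex.

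\begin{cor}
Every finite simplicial complex is homeomorphic to the order complex of an open interval in the noncrossing bond poset of a connected graph.
\end{cor}

\subsection{A Summary of Results}

Table~\ref{summaryTable} compares the families we have considered. The middle column records whether the lattices in the family share a nontrivial identity. The last column records whether every finite lattice occurs in some member of the family as a sublattice or, in the last row, as an interval. The first row is classical~\cite{pt,sac}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Common identity} & \textbf{Universal}\\
\hline\hline
Partition lattices $\Pi_n$ & No & Yes\\ \hline
$\NC_n$ and $\NC(X)$ (Theorem~\ref{mainThm}) & Yes & No\\ \hline
$\NC(W)$ (Theorem~\ref{reflThm}) & Yes & No\\ \hline
Braid groups (Theorem~\ref{braidThm}) & Yes & No\\ \hline
$\NC_T$ for trees (Theorem~\ref{treeThm}) & No & Open\\ \hline
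$\NC_G$ for connected graphs (Theorem~\ref{intervalThm}) & No & Yes\\ \hline
\end{tabular}
\caption{Identities and universality.}\label{summaryTable}
\end{table}

\section{Open Problems}\label{openSec}

We have not determined all identities of the lattices $\NC_n$. For partition lattices, validity of an identity is decided by Whitman's algorithm for free lattices. For the weak order on the symmetric groups it is decidable by~\cite{sw2}.

\begin{question}
Is it decidable whether an identity holds in every $\NC_n$? Do these identities follow from finitely many of them?
\end{question}

Since $\Pi_3=\NC_3$, Corollary~\ref{forbiddenCor} places the answer to the first part of the next question between $3$ and $10$. The count in Theorem~\ref{planeThm} says nothing about small planes or infinite ground sets.

\begin{question}
What is the largest $m$ such that $\Pi_m$ embeds in some $\NC_n$? Which projective planes embed in some $\NC_n$, or in some $\NC(X)$?
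\end{question}

For the groups $G(d,d,n+1)$ we needed a weaker identity than the one in Theorem~\ref{mainThm}, and we do not know whether this is necessary.

\begin{question}
Do the noncrossing partition lattices of types $A$ and $D$ satisfy the same identities?
\end{question}

Finally, Theorem~\ref{treeThm} is the analogue for trees of Sachs's theorem. It is natural to ask for the analogue of the theorem of Pudl\'ak and T\r{u}ma.

\begin{question}
Does every finite lattice embed in $\NC_T$ for some tree $T$?
\end{question}

\end{document}
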